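\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\pagestyle{plain}
\title{Kazhdan--Lusztig positivity for monomial characters with two parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Haiman conjectured that the monomial virtual characters $\phi^\lambda$ of the symmetric group are nonnegative on the Kazhdan--Lusztig basis. We prove this at $q=1$, for every permutation, when $\lambda$ has two parts. We also show that the statement for $\lambda$ implies the statement for each multiple $d\lambda$. The proofs use Kazhdan--Lusztig immanants of bordered powers of the generic matrix. The conjecture for arbitrary $\lambda$ is not settled here.
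\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Monomial characters and the Kazhdan--Lusztig basis}
Let $P_{v,w}(q)$ be the Kazhdan--Lusztig polynomials of $S_n$ \cite{KL}. At $q=1$, the {\bf Kazhdan--Lusztig basis} of $\Z S_n$ consists of the elements
\[
C'_w=\sum_{v\le w}P_{v,w}(1)\,v \qquad (w\in S_n).
\]
For $\lambda\vdash n$, the {\bf monomial character} $\phi^\lambda$ is the class function whose Frobenius characteristic is the monomial symmetric function $m_\lambda$. We extend class functions linearly to $\Z S_n$. The $q=1$ form of a conjecture of M.~Haiman \cite{Haiman} reads:

\begin{quote}
For all $\lambda\vdash n$ and all $w\in S_n$, one has $\phi^\lambda(C'_w)\ge 0$.
\end{quote}

Call a class function {\bf KL-positive} if it is nonnegative on every $C'_w$. Our main result is:

\begin{Theorem}\label{thm:main}
If $\lambda$ has two parts, then $\phi^\lambda$ is KL-positive.
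\end{Theorem}

It follows from a sharper inequality. Let $\cZ_n\subset S_n$ be the set of $n$-cycles. For $a,b\geq 1$ with $a+b=n$, let $\cZ_{a,b}$ be the set of permutations with exactly two cycles, where the cycle containing the letter $n$ has length $a$. We do not assume $a\ge b$.

\begin{Theorem}\label{thm:marked}
For all $a,b\ge 1$ and all $w\in S_{a+b}$,
\[
b\sum_{v\in \cZ_{a,b}}P_{v,w}(1)\ \ge\ \sum_{v\in \cZ_{a+b}}P_{v,w}(1).
\]
\end{Theorem}

The constant $b$ cannot be lowered, since both sides equal $(n-1)!$ when $w$ is the longest permutation. As an example, $(a,b)=(2,1)$ gives
\[
P_{132,w}(1)+P_{321,w}(1)\ \ge\ P_{231,w}(1)+P_{312,w}(1).
\]
Here $321$ lies above both $3$-cycles in Bruhat order. So even this case is not a formal consequence of the monotonicity of $P_{v,w}(1)$ in $v$.

\subsection{Further results and relation to earlier work}
Write $d\lambda=(d\lambda_1,d\lambda_2,\ldots)$.

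\begin{Theorem}\label{thm:dilate}
If $\phi^\lambda$ is KL-positive, then so is $\phi^{d\lambda}$ for every $d\ge1$.
\end{Theorem}

Thus it is enough to prove the conjecture for partitions whose parts have no common factor.

Earlier results restrict either $w$ or $\lambda$. When $w$ is codominant, the numbers $\phi^\lambda(C'_w)$ are the coefficients of a chromatic symmetric function in the elementary basis; see \cite{CHSS}. Their nonnegativity is the conjecture of R.~Stanley--J.~Stembridge \cite{SS}, proved by T.~Hikita \cite{Hikita}. A proof of the graded positivity statement is given in \cite{OpenAI}. Before that, two-part partitions were treated for codominant $w$ by A.~Abreu--A.~Nigro \cite{AN-split} and by A.~Rok--A.~Szenes \cite{RokSzenes}. These two papers are the closest predecessors of Theorem~\ref{thm:main}. Like \cite{RokSzenes}, we compare $p_ap_b$ with $p_{a+b}$, and like \cite{AN-split}, we refine the count by singling out an extreme letter.

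Haiman proposed to reduce arbitrary $w$ to codominant permutations. Abreu--Nigro \cite{AN-update} showed that this reduction is valid when the Schubert variety of $w$ is smooth and can fail when it is singular. Our arguments place no condition on $w$.

For arbitrary $w$, we know of three infinite families of shapes for which KL-positivity was available:
\begin{itemize}
\item rectangles, through Stembridge's formula \cite{Stembridge} expressing the immanant of $\phi^\lambda$ as a sum of products of minors;
\item shapes with at most two columns, through the expansion into Temperley--Lieb immanants of S.~Clearman--B.~Shelton--M.~Skandera \cite{CSS} (these are Kazhdan--Lusztig immanants by \cite{RS});
\item hooks, by a recent theorem of K.~McNulty \cite{McNulty}.
\end{itemize}
None of these contains $(a,b)$ with $a>b\ge2$. Theorem~\ref{thm:dilate} enlarges the last two families:

\begin{Corollary}\label{cor:families}
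The character $\phi^\lambda$ is KL-positive for $\lambda=(da,d^k)$ and for $\lambda=((2d)^j,d^k)$, for all $a,d\ge1$ and $j,k\ge 0$.
\end{Corollary}

This corollary is the only place where we use \cite{CSS,McNulty}.

Our results fall short of Haiman's conjecture in two ways. They do not cover every $\lambda$, and they concern $q=1$ rather than the individual coefficients of the Hecke algebra character values.

\subsection{Organization}
Section~2 recalls two positivity theorems and uses them to construct matrices whose Kazhdan--Lusztig immanants are all positive. Section~3 proves Theorems~\ref{thm:marked} and~\ref{thm:main}. Section~4 proves Theorem~\ref{thm:dilate} and poses two questions.

\section{Positive matrices}

\subsection{Definition of the cone $\cC$}
Let $M$ be an $r\times r$ matrix over a commutative ring $R$. Put
\[
\mm(M)=\sum_{v\in S_r}M_{1,v(1)}\cdots M_{r,v(r)}\;v\ \in\ RS_r .
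\]
The {\bf Kazhdan--Lusztig immanants} $\Imm_w(M)$ of B.~Rhoades--M.~Skandera \cite{RS} are the coefficients in
\begin{equation}\label{eqn:imm}
\mm(M)=\sum_{w\in S_r}\Imm_w(M)\,C'_w .
\end{equation}
For example, $\Imm_{\rm id}(M)=\det M$, and for $r=3$,
\begin{equation}\label{eqn:132}
\begin{split}
\Imm_{132}(M)={}&M_{11}M_{23}M_{32}-M_{12}M_{23}M_{31}\\
&-M_{13}M_{21}M_{32}+M_{13}M_{22}M_{31}.
\end{split}
\end{equation}
For any function $\theta:S_r\to\Z$, extended linearly, set $\Imm_\theta(M)=\theta(\mm(M))$. By (\ref{eqn:imm}),
\begin{equation}\label{eqn:expand}
\Imm_\theta(M)=\sum_{w\in S_r}\theta(C'_w)\Imm_w(M).
\end{equation}

Fix $n$. Let $\cA$ be the quotient of $\Z[x_{ij}:1\le i,j\le n]$ by the ideal generated by all $x_{ij}x_{ik}$ and all $x_{ij}x_{kj}$, squares included. A monomial survives in $\cA$ exactly when it repeats no row index and no column index. Let $X=(x_{ij})$, viewed as a matrix over $\cA$.

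For sets $I,J$ of equal size, $M_{I,J}$ denotes the submatrix of $M$ with rows $I$ and columns $J$, both listed in increasing order. The elements
\[
\Imm_w(X_{I,J}),\qquad I,J\subseteq\{1,\ldots,n\},\quad |I|=|J|=r,\quad w\in S_r,
\]
form a $\Z$-basis of $\cA$, since they are unitriangularly related to the surviving monomials. For $r=0$ we get the element $1$. Let $\cC\subset\cA$ be the set of nonnegative integer combinations of this basis. By (\ref{eqn:expand}), for $\theta:S_n\to\Z$,
\begin{equation}\label{eqn:criterion}
\Imm_\theta(X)\in\cC\iff \theta(C'_w)\ge0\ \text{ for all } w\in S_n .
\end{equation}

We use two known theorems.

\begin{Theorem}[\cite{KL2,Springer}]\label{thm:hecke}
For $y,z\in S_r$, the product $C'_zC'_y$ is a nonnegative integer combination of the $C'_w$.
\end{Theorem}

\begin{Theorem}\label{thm:product}
If $I\cap I'=J\cap J'=\emptyset$, then $\Imm_y(X_{I,J})\Imm_z(X_{I',J'})$ is a nonnegative integer combination of the $\Imm_w(X_{I\cup I',J\cup J'})$.
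\end{Theorem}

Theorem~\ref{thm:product} is the multilinear case, at $q=1$, of G.~Lusztig's positivity theorem for products of dual canonical basis elements \cite[Theorem~14.4.13]{Lusztig}. For the identification of these elements with Kazhdan--Lusztig immanants, see \cite{Du,Skandera}.

If $I\cap I'$ or $J\cap J'$ is nonempty, the product in Theorem~\ref{thm:product} is zero in $\cA$. Hence \emph{$\cC$ is closed under addition and multiplication}. We use this freely below.

\subsection{Bordered powers of the generic matrix}
Call a rectangular matrix $M$ over $\cA$ {\bf positive} if $\Imm_w(M_{I,J})\in\cC$ for every square submatrix $M_{I,J}$ and every $w$. Equivalently, each $\mm(M_{I,J})$ lies in $\sum_w\cC\cdot C'_w$. In particular, the entries and the minors of a positive matrix lie in $\cC$. The identity matrix is positive.

\begin{Lemma}\label{lem:multiply}
If $B$ is a positive matrix with $n$ rows, then $XB$ is positive.
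\end{Lemma}
\begin{proof}
Let $I=\{i_1<\cdots<i_r\}$ and $J=\{j_1<\cdots<j_r\}$. The coefficient of $v$ in $\mm((XB)_{I,J})$ is
\[
\sum_{l_1,\ldots,l_r}\ \prod_{s=1}^r x_{i_s,l_s}B_{l_s,j_{v(s)}} .
\]
A term in which two of the $l_s$ agree is zero in $\cA$. Otherwise, write $l_s=k_{y(s)}$, where $K=\{k_1<\cdots<k_r\}$ and $y\in S_r$. With $z=vy^{-1}$, the term equals $\prod_s x_{i_s,k_{y(s)}}\prod_s B_{k_s,j_{z(s)}}$. This gives the Cauchy--Binet formula
\[
\mm((XB)_{I,J})=\sum_{|K|=r}\mm(B_{K,J})\,\mm(X_{I,K}).
\]
Both factors lie in $\sum_w\cC\cdot C'_w$. By Theorems~\ref{thm:hecke} and~\ref{thm:product}, so does their product.
\end{proof}

Let $e_n$ be the column vector $(0,\ldots,0,1)^{T}$.

\begin{Lemma}\label{lem:border}
If $B$ is a positive matrix with $n$ rows, then so is the matrix $[\,B\mid e_n\,]$ obtained by appending $e_n$ as the last column.
\end{Lemma}
\begin{proof}
Let $M$ be an $r\times r$ submatrix that uses the new column. If $M$ omits row $n$, then $\mm(M)=0$. Otherwise the last column of $M$ is $(0,\ldots,0,1)^T$. Then $\mm(M)$ is the image of $\mm(M')$ under the inclusion $S_{r-1}\subset S_r$, where $M'$ is $M$ with its last row and column deleted. Now $M'$ is a submatrix of $B$, and for $w\in S_{r-1}$ the element $C'_w$ is the same in $S_{r-1}$ as in $S_r$.
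\end{proof}

\begin{Proposition}\label{prop:bordered}
For $0\le r\le b$, the $n\times(n+1)$ matrix $[\,X^b\mid X^re_n\,]$ is positive. In particular, $X^b$ is positive.
\end{Proposition}
\begin{proof}
This matrix equals $X^r\,[\,X^{b-r}\mid e_n\,]$. Starting from the identity matrix, apply Lemma~\ref{lem:multiply} $b-r$ times, then Lemma~\ref{lem:border}, and then Lemma~\ref{lem:multiply} $r$ more times.
\end{proof}

\section{Partitions with two parts}

\subsection{A recurrence}
Fix $b\ge1$ and write $H=X^b=(h_{ij})$. For $j<i$ and $k<l$, let
\[
[ji\,|\,kl]=h_{jk}h_{il}-h_{jl}h_{ik}.
\]
This is a minor of $H$, so it lies in $\cC$. For a column vector $y\in\cA^n$ and $j<i<u$, define
\begin{equation}\label{eqn:theta}
\Theta_{jiu}(y)=h_{ui}(h_{jj}y_i-h_{ij}y_j)+h_{uj}(h_{ii}y_j-h_{ji}y_i),
\end{equation}
and for each $u$ let $\Theta_u(y)=\sum_{j<i<u}\Theta_{jiu}(y)$. Both expressions are $\cA$-linear in $y$. Comparison with (\ref{eqn:132}) shows that
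\begin{equation}\label{eqn:isimm}
\Theta_{jiu}(y)=\Imm_{132}
\begin{pmatrix}
h_{jj}&h_{ji}&y_j\\
h_{ij}&h_{ii}&y_i\\
h_{uj}&h_{ui}&y_u
\end{pmatrix}.
\end{equation}

\begin{Lemma}\label{lem:pairing}
For every $u$ and every $y\in\cA^n$,
\[
\Theta_u(y)=\sum_{j<u}\ \sum_{k<u}(h_{jj}h_{uk}-h_{uj}h_{jk})\,y_k .
\]
\end{Lemma}
\begin{proof}
The terms with $k=j$ vanish. For $s<t<u$, the terms $(j,k)=(s,t)$ and $(j,k)=(t,s)$ add up to
\[
(h_{ss}h_{ut}-h_{us}h_{st})y_t+(h_{tt}h_{us}-h_{ut}h_{ts})y_s=\Theta_{stu}(y).\qedhere
\]
\end{proof}

Call $y\in\cA^n$ {\bf admissible} if $y_u\in\cC$ and $\Theta_u(y)\in\cC$ for all $u$. We do not require the individual summands $\Theta_{jiu}(y)$ to lie in $\cC$.

\begin{Proposition}\label{prop:step}
If $y$ is admissible, then $Hy$ is admissible.
\end{Proposition}
\begin{proof}
The entries of $Hy$ lie in $\cC$. Let $H_k$ denote the $k$-th column of $H$. By linearity,
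\[
\Theta_u(Hy)=\sum_{j<i<u}\ \sum_{k=1}^n\Theta_{jiu}(H_k)\,y_k .
\]
We examine $\Theta_{jiu}(H_k)$ in three cases.

\smallskip
\noindent\emph{Case $k>i$.} By (\ref{eqn:isimm}), $\Theta_{jiu}(H_k)$ is the immanant $\Imm_{132}$ of the submatrix of $H$ with rows $j<i<u$ and columns $j<i<k$. It lies in $\cC$ because $H$ is positive.

\smallskip
\noindent\emph{Case $k=i$.} The second summand of (\ref{eqn:theta}) vanishes, so $\Theta_{jiu}(H_i)=h_{ui}\,[ji\,|\,ji]\in\cC$.

\smallskip
\noindent\emph{Case $k<i$.} Here (\ref{eqn:theta}) reads
\[
\Theta_{jiu}(H_k)=h_{ui}(h_{jj}h_{ik}-h_{ij}h_{jk})+h_{uj}\,[ji\,|\,ki].
\]
The second summand lies in $\cC$. Multiply the first by $y_k$ and sum over all $j<i$ and $k<i$, keeping $i$ fixed. By Lemma~\ref{lem:pairing}, the result is $h_{ui}\Theta_i(y)$.

\smallskip
Combining the three cases,
\[
\Theta_u(Hy)=\sum_{i<u}h_{ui}\,\Theta_i(y)
+\sum_{j<i<u}\Bigl(\ \sum_{k<i}h_{uj}\,[ji\,|\,ki]\,y_k+\sum_{k\ge i}\Theta_{jiu}(H_k)\,y_k\Bigr).
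\]
Every summand on the right is a product of elements of $\cC$.
\end{proof}

\begin{Proposition}\label{prop:admissible}
The vector $X^ce_n$ is admissible for every $c\ge0$.
\end{Proposition}
\begin{proof}
First let $c\le b$ and $y=X^ce_n$. The matrix $[\,H\mid y\,]$ is positive by Proposition~\ref{prop:bordered}, and the matrix in (\ref{eqn:isimm}) is one of its submatrices, with rows and columns in increasing order. So all $y_u$ and all $\Theta_{jiu}(y)$ lie in $\cC$. For $c>b$, write $X^ce_n=H\cdot X^{c-b}e_n$ and use induction together with Proposition~\ref{prop:step}.
\end{proof}

\subsection{Proofs of the main theorems}
For $a,b\ge1$, define
\[
\mu_{a,b}=(X^a)_{nn}\,\tr(X^b)-(X^{a+b})_{nn}\ \in\ \cA .
\]

\begin{Proposition}\label{prop:mu}
We have $\mu_{a,b}\in\cC$ for all $a,b\ge1$.
\end{Proposition}
\begin{proof}
Let $H=X^b$ and $z=X^ae_n$. Then
\begin{equation}\label{eqn:mu}
\mu_{a,b}=\tr(H)\,z_n-(Hz)_n=\sum_{j<n}(h_{jj}z_n-h_{nj}z_j).
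\end{equation}
Suppose $a\le b$. The $j$-th summand is the minor of $[\,H\mid z\,]$ using rows $j,n$ and columns $j,n+1$. It lies in $\cC$ by Proposition~\ref{prop:bordered}.

Suppose $a>b$. Then $z=Hy$, where $y=X^{a-b}e_n$ is admissible by Proposition~\ref{prop:admissible}. Substitute into (\ref{eqn:mu}) and apply Lemma~\ref{lem:pairing} to the terms with $k<n$:
\[
\mu_{a,b}=\sum_{j<n}\sum_{k=1}^n(h_{jj}h_{nk}-h_{nj}h_{jk})\,y_k
=\Theta_n(y)+\sum_{j<n}[jn\,|\,jn]\,y_n\ \in\ \cC .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Take $n=a+b$, and write $x_v=x_{1,v(1)}\cdots x_{n,v(n)}$. The entry $(X^c)_{ii}$ is a sum over closed walks of length $c$ based at $i$. In $\cA$, such a walk survives exactly when it traverses a $c$-cycle once. A product of two such walks survives exactly when the cycles are disjoint. Since a $b$-cycle has $b$ base points,
\begin{equation}\label{eqn:cycles}
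\mu_{a,b}=b\sum_{v\in\cZ_{a,b}}x_v-\sum_{v\in\cZ_n}x_v .
\end{equation}
Thus $\mu_{a,b}=\Imm_\theta(X)$, where $\theta$ is $b$ on $\cZ_{a,b}$, is $-1$ on $\cZ_n$, and is $0$ elsewhere. By Proposition~\ref{prop:mu} and (\ref{eqn:criterion}), $\theta(C'_w)\ge0$ for all $w$. This is the asserted inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=(a,b)$ and $n=a+b$. Put $\epsilon=1$ if $a\ne b$ and $\epsilon=2$ if $a=b$. In terms of power sums,
\[
\epsilon\, m_\lambda=p_ap_b-p_n .
\]
The class function with characteristic $p_\nu$ is supported on cycle type $\nu$, where its value is the centralizer order $z_\nu$. Hence $\epsilon\phi^\lambda$ equals $\epsilon ab$ on cycle type $(a,b)$, equals $-n$ on $\cZ_n$, and vanishes elsewhere. If $a\ne b$, the class of type $(a,b)$ is the disjoint union of $\cZ_{a,b}$ and $\cZ_{b,a}$. If $a=b$, it equals each of them. In both cases (\ref{eqn:cycles}) gives
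\[
\epsilon\,\Imm_{\phi^\lambda}(X)=a\,\mu_{a,b}+b\,\mu_{b,a}.
\]
The right side lies in $\cC$, so (\ref{eqn:criterion}) completes the proof.
\end{proof}

\begin{Example}
Let $n=3$ and abbreviate $\Imm_w=\Imm_w(X)$. Then
\begin{align*}
\mu_{2,1}&=x_{132}+x_{321}-x_{231}-x_{312}=\Imm_{132},\\
\mu_{1,2}&=2x_{213}-x_{231}-x_{312}=2\Imm_{213}+\Imm_{231}+\Imm_{312}.
\end{align*}
So $\phi^{(2,1)}(C'_w)$ is $2$ for $w=132,213$, is $1$ for $w=231,312$, and is $0$ for $w=123,321$.\qed
\end{Example}

\section{Multiples of a partition}

\subsection{Plethysm with a power sum}
Let $\theta$ be an integer-valued class function on $S_m$ with Frobenius characteristic $f(t_1,t_2,\ldots)$. Let $\theta^{[d]}$ be the class function on $S_{dm}$ with characteristic $f(t_1^d,t_2^d,\ldots)$. Then $(\phi^\lambda)^{[d]}=\phi^{d\lambda}$.

\begin{Lemma}\label{lem:plethysm}
Let $n=dm$. In $\cA$ we have
\[
\Imm_{\theta^{[d]}}(X)=\sum_{|I|=m}\Imm_\theta\bigl((X^d)_{I,I}\bigr).
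\]
\end{Lemma}
\begin{proof}
We have $f=\sum_\nu\theta(\nu)p_\nu/z_\nu$ and $z_{d\nu}=d^{\ell(\nu)}z_\nu$. So $\theta^{[d]}$ equals $d^{\ell(\nu)}\theta(\nu)$ on cycle type $d\nu$, and vanishes on all other cycle types.

Expand the right side over families of $m$ walks, each of length $d$, that start at the elements of $I$ and end at the elements of $I$. A family that survives in $\cA$ has monomial $x_v$ for some $v\in S_n$, and it is determined by $v$ and $I$. It exists exactly when $I,v(I),\ldots,v^{d-1}(I)$ partition $\{1,\ldots,n\}$ and $v^d(I)=I$. This says that $v$ has cycle type $d\nu$ for some $\nu\vdash m$, and that $I$ consists of every $d$-th letter of each cycle. There are $d^{\ell(\nu)}$ such sets $I$. For each of them, the permutation $v^d$ of $I$ has cycle type $\nu$. Hence the coefficient of $x_v$ is $d^{\ell(\nu)}\theta(\nu)$.
\end{proof}

When $\theta$ is the sign character, Lemma~\ref{lem:plethysm} is equivalent to Stembridge's formula for rectangles \cite{Stembridge}.

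\begin{proof}[Proof of Theorem~\ref{thm:dilate}]
We show more generally that $\theta^{[d]}$ is KL-positive whenever $\theta$ is. By Lemma~\ref{lem:plethysm} and (\ref{eqn:expand}),
\[
\Imm_{\theta^{[d]}}(X)=\sum_{|I|=m}\ \sum_{w\in S_m}\theta(C'_w)\,\Imm_w\bigl((X^d)_{I,I}\bigr).
\]
Each $\theta(C'_w)$ is nonnegative, and $X^d$ is positive by Proposition~\ref{prop:bordered}. So the sum lies in $\cC$, and (\ref{eqn:criterion}) applies.
\end{proof}

Corollary~\ref{cor:families} follows by applying Theorem~\ref{thm:dilate} to the hooks $(a,1^k)$ \cite{McNulty} and to the shapes $(2^j,1^k)$ \cite{CSS,RS}.

\subsection{Questions}
The smallest shape outside all the families above is $(3,2,1)$. The recurrence of Section~3 advances in steps of $X^b$, where $b$ is the length of the one unmarked cycle. With two unmarked cycles of different lengths there is no such preferred step.

\begin{Question}
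Is there an analogue of Proposition~\ref{prop:step} that proves KL-positivity for partitions with three parts?
\end{Question}

Theorems~\ref{thm:hecke} and~\ref{thm:product} have graded versions, but our identities use the commutativity of $\cA$.

\begin{Question}
Does $\mu_{a,b}$ have a $q$-analogue that proves the graded form of Theorem~\ref{thm:main}?
\end{Question}

\end{document}
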